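# Three-loop corrected Higgs boson couplings to weak bosons and fermions in non-minimal Higgs sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $hWW$, $hZZ$ and $hf\bar f$ vertices of $h(125)$ to three loops, at leading power in the mass of $N$ degenerate additional scalars. The result is in closed form for arbitrary portal coupling, scalar self-coupling and invariant mass parameter. It covers the $Z_2$-symmetric Higgs singlet model, the degenerate inert doublet model, and the aligned degenerate two Higgs doublet models with $\tan\beta=1$. A Weyl Ward identity reduces the required momentum derivatives to a few vacuum integrals, all of which are evaluated here.

## I. Introduction

Future lepton colliders aim to measure some couplings of $h(125)$ at the per-mille level. Additional scalars shift these couplings through loops even when they do not mix with $h$. If their masses come mainly from electroweak symmetry breaking, the shifts grow with the masses and higher orders become important.

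The program H-COUP [1,2] gives the one-loop vertices in the Higgs singlet model (HSM), the two Higgs doublet models (THDMs) and the inert doublet model (IDM). Table I summarizes the progress beyond that order.

| | One loop | Two loops | Three loops |
|---|---|---|---|
| $hhh$ | [1,3] | [5,6] | loop-corrected self-couplings inserted in Higgs loops [9] |
| $hVV$, $hf\bar f$ | [1–4] | $hZZ$ in the $Z_2$ HSM [7] | square of the one-loop $hhh$ coupling [7,10] |

*Table I. Earlier calculations of the effects of additional scalars.*

The closest work is Ref. [7]. It presents two-loop results for $hZZ$ in the singlet model. In doublet models it improves the one-loop result by inserting a loop-corrected $hhh$ coupling into the Higgs loops of Ref. [10]. The two-loop gauge boson self-energies of the singlet model are given in Ref. [8]. To our knowledge, the genuine three-loop contributions to $hVV$ and $hf\bar f$ have not been calculated in any of these models.

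In this paper we calculate them and combine them with all other three-loop terms of the same power. The models are defined in Sec. II and the expansion in Sec. III. Sec. IV states the renormalized vertices, which are derived in Secs. V–VII. Sec. VIII gives an application and Sec. IX a summary.

## II. Non-minimal Higgs sectors

We write the Higgs doublet as $n=4$ real fields $\vec\phi$, with $\phi^2=2|\Phi|^2$, and add $N$ real fields $S$:

$$V_{\rm tree}=\tfrac12m_\Phi^2\phi^2+\tfrac14\lambda_\Phi\phi^4+\tfrac12(\mu^2+\lambda\phi^2)S^2+\lambda_S(S^2)^2 .\tag{1}$$

In the notation of Ref. [1], this potential describes the following cases.

**A. HSM.** With an unbroken $Z_2$ symmetry, $N=1$, $\lambda=\lambda_{\Phi S}$ and $\mu^2=2m_S^2$.

**B. THDMs.** Take $s_{\beta-\alpha}=\tan\beta=1$ and $m_H=m_A=m_{H^\pm}$. In the Higgs basis the potential has the form (1) with $N=4$. Here $\lambda_S=O(m_h^2/v^2)$ is negligible at our accuracy. All four Yukawa types are included.

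**C. IDM.** For $\lambda_4=\lambda_5=0$, we have $N=4$, $\lambda=\lambda_3/2$, $\lambda_S=\lambda_2/8$ and $\mu^2=\mu_2^2$.

We use the pole mass $m_h$ and $v=(\sqrt2G_F)^{-1/2}$, and define

$$M^2=\mu^2+\lambda v^2,\quad x=\frac{\lambda v^2}{M^2},\quad P=N+2,\quad a=\frac{\lambda}{16\pi^2},\quad c=\frac{P\lambda_S}{16\pi^2},\quad \zeta=\zeta(3).$$

The parameters $\mu^2,\lambda,\lambda_S$ are $\overline{\rm MS}$ parameters at the scale $Q=M$.

## III. Heavy-mass expansion

Let $\delta=m^2/M^2$, where $m$ is any Standard Model mass or external momentum. We expand in $a\sim c$ and in $\delta$ at fixed $x$. Through three loops we keep **all terms that do not vanish as $\delta\to0$**.

We separate hard and soft loop momenta by the method of regions [11]. With $\vec\phi=\phi\,\hat n$, the hard region gives the Euclidean Lagrangian

$$\mathcal L=\tfrac12Z(\phi)(\partial\phi)^2+\tfrac12A(\phi)\,\phi^2(D\hat n)^2+V(\phi).\tag{2}$$

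Hard corrections with gauge or Yukawa couplings, and operators with more derivatives, cost a factor $\delta$. The Yukawa interaction therefore stays linear in $\vec\phi$.

At the vacuum $v^2=A\phi^2$, and the canonical Higgs field obeys $dh=\sqrt Z\,d\phi$. The tree couplings of (2) are thus

$$\kappa_f=\sqrt{A/Z},\qquad \frac{\kappa_V}{\kappa_f}=1+\frac{\phi A'}{2A},\qquad \lambda_{hhh}=\partial_h^3V .\tag{3}$$

Each soft loop costs $a\delta$. Each insertion of the hard potential gives $a/\delta$, and no other insertion is enhanced. Through order $a^3$, a graph with two soft loops has at most one such insertion, so it is $O(\delta)$.

We therefore need only one soft loop. The quartic Higgs coupling enters that loop only through the Higgs mass, which is fixed on shell. The surviving soft graphs are those containing $\lambda_{hhh}$.

## IV. Renormalized vertices

We take $h$ on shell, attach the weak bosons to conserved currents, and consider fermions $f\ne t$. For incoming $V^\mu(p_1)$ and $V^\nu(p_2)$, write

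$$\hat\Gamma^{\mu\nu}_{hVV}=g^{\mu\nu}\hat\Gamma^1+\frac{p_2^\mu p_1^\nu}{m_V^2}\hat\Gamma^2 .$$

To the accuracy of Sec. III,

$$\hat\Gamma^S_{hf\bar f}=-\frac{m_f}{v}\Big[\kappa_fr_h-\frac{\lambda_{hhh}\kappa_2}{32\pi^2v}B_0\Big],\tag{4}$$

$$\hat\Gamma^1=\frac{2m_V^2}{v}\Big[\kappa_Vr_h+\frac{\lambda_{hhh}}{16\pi^2v}\Big(\kappa_V^2\mathcal F_1-\frac{\kappa_2}{2}B_0\Big)\Big],\qquad
\hat\Gamma^2=\frac{2m_V^2}{v}\,\frac{\lambda_{hhh}\kappa_V^2}{16\pi^2v}\mathcal F_2 .\tag{5}$$

The couplings are

$$\boxed{\;\kappa_f^{-2}=1+Nax\Big[\frac13+\frac{(7x-4)a+4c}{3}+Y\Big]\;}\tag{6}$$

$$\boxed{\;\frac{\kappa_V}{\kappa_f}=1-Na^2x\Big[1+4c-4(1-2x)a-\frac23Nax\Big]\;}\tag{7}$$

with the three-loop coefficient

$$\begin{aligned}
Y={}&a^2\Big[-\tfrac{161}{3}+62\zeta+\big(\tfrac{88}{3}-78\zeta\big)x-\big(\tfrac{13}{3}-\tfrac{63}{2}\zeta\big)x^2\Big]\\
&+Na^2\Big[-\tfrac{13}{3}+\tfrac74\zeta+\big(\tfrac{155}{12}-7\zeta\big)x-\big(\tfrac{101}{12}-\tfrac{35}{8}\zeta\big)x^2\Big]\\
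&+ac\Big[\tfrac{64}{3}-28\zeta-\big(\tfrac{88}{3}-14\zeta\big)x\Big]-c^2\Big[\tfrac{16}{3}+\tfrac1P\big(\tfrac{188}{3}+56\zeta\big)\Big].
\end{aligned}\tag{8}$$

Eq. (8) and the three-loop terms of Eq. (7) are the main new results. The remaining quantities are

$$\lambda_{hhh}=\frac{3m_h^2}{v}\Big[1-\frac{Nax}{6}(3-2x)\Big]+\frac{4Nax^2M^2}{v}\Big[1+(8x-12)a+4c-\frac{Nax}{2}\Big],\tag{9}$$

$$\kappa_2=-\frac N3ax(1-x),\qquad r_h=1-\frac{\lambda_{hhh}^2}{64\pi^2m_h^2}\Big(\frac{2\pi}{3\sqrt3}-1\Big),\qquad B_0=2-\frac{\pi}{\sqrt3}+\ln\frac{M^2}{m_h^2},$$

$$\mathcal F_1=\int dy_1dy_2\Big[\frac{2m_V^2}{\mathcal D}-\ln\frac{\mathcal D}{M^2}\Big]-\frac{B_0}{2},\qquad \mathcal F_2=2m_V^2\int dy_1dy_2\,\frac{y_1y_2}{\mathcal D}.$$

The integration region is $y_1,y_2,y_0\geq0$ with $y_0=1-y_1-y_2$, and

$$\mathcal D=y_0m_V^2+(1-y_0-y_1y_2)m_h^2-y_0(y_1p_1^2+y_2p_2^2)-i0 .$$

The functions $\mathcal F_{1,2}$ and $r_h$ are those of Ref. [10].

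The two- and three-loop terms of Eqs. (4) and (5) can be added to the full one-loop result of H-COUP. The latter must then be evaluated with the running mass $M$.

## V. Structure of the calculation

### A. Hard graphs

In Secs. V–VII, $M^2=\mu^2+\lambda\phi^2$ and $x=\lambda\phi^2/M^2$ depend on the background. We work in $d=4-2\epsilon$ and extract a factor $(4\pi)^{-d/2}\Gamma(1+\epsilon)$ per loop.

The one-loop term $\frac N2{\rm Tr}\ln(-\partial^2+M^2)$ gives $A=1$ and

$$Z^{(1)}=\tfrac N3ax\,(Q^2/M^2)^\epsilon .\tag{10}$$

For the higher orders we shift $\vec\phi\to\vec\phi+\vec\chi$. The interactions are $\lambda(\vec\phi\cdot\vec\chi)S^2$, $\frac12\lambda\chi^2S^2$ and $\lambda_S(S^2)^2$. Let $G_{ij}$ be the $S$ propagator between vertices $i$ and $j$, and $\Delta_{ij}$ the massless $\chi$ propagator.

A three-loop graph has four cubic vertices, or two cubic and one quartic, or two quartic. In addition, $m_\Phi^2$ and $\lambda_\Phi$ must cancel the one-loop shifts of the vacuum and of $m_h^2$. They therefore count as one loop order and are inserted once in the two-loop graphs. Table II lists all one-particle irreducible graphs that are not scaleless, with $(ij)=\vec\phi_i\cdot\vec\phi_j$.

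| Graph | Contribution to the effective action |
|---|---|
| 0a | $-N\lambda^2(12)\,\Delta_{12}G_{12}^2$ |
| 0b | $NP\lambda_S\,G_{11}^2$ |
| 1 | $-4NP\lambda_S^2\,G_{12}^4$ |
| 2 | $-4NP^2\lambda_S^2\,G_{11}G_{12}^2G_{22}$ |
| 3 | $-\frac12nN\lambda^2\,\Delta_{12}^2G_{12}^2$ |
| 4 | $4NP\lambda_S\lambda^2(12)\,\Delta_{12}G_{13}^2G_{23}^2$ |
| 5 | $8NP\lambda_S\lambda^2(12)\,\Delta_{12}G_{12}G_{13}G_{23}G_{33}$ |
| 6 | $4N\lambda^3(12)\,\Delta_{13}\Delta_{23}G_{12}G_{13}G_{23}$ |
| 7 | $-4N\lambda^4(12)(34)\,\Delta_{12}\Delta_{34}G_{12}G_{23}G_{34}G_{41}$ |
| 8 | $-2N\lambda^4(13)(24)\,\Delta_{13}\Delta_{24}G_{12}G_{23}G_{34}G_{41}$ |
| 9 | $-N^2\lambda^4(12)(34)\,\Delta_{12}\Delta_{34}G_{23}^2G_{41}^2$ |
| 10 | $2N\lambda^2\lambda_\Phi(13)(23)\,\Delta_{13}\Delta_{23}G_{12}^2$ |
| 11 | $N\lambda^2(12)\,\Delta_{13}\Delta_{23}G_{12}^2\,[m_\Phi^2+\lambda_\Phi\phi_3^2+N\lambda G_{33}]$ |

*Table II. Hard graphs. Couplings are bare, and vertex positions are integrated over.*

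At leading power the vacuum conditions are $V'=V''=0$. We impose them in $d$ dimensions. This changes the renormalized parameters only by $O(\epsilon)$, which cannot affect a finite amplitude. At $Q=M$ they give

$$\lambda_\Phi^{\rm bare}=\frac{N\lambda a}{\epsilon},\qquad \lambda_\Phi=0,\qquad m_\Phi^2=\frac{NaM^2}{1-\epsilon}.\tag{11}$$

The non-derivative part of the bracket in graph 11 equals $V'/\phi$. It vanishes at the vacuum together with its first derivative, so only the gradient part of $G_{33}$ contributes.

### B. Reduction by Weyl invariance

Set $M=1$ and give each line $\ell$ a Schwinger parameter $t_\ell$. Let $\langle f\rangle$ be the vacuum integral of a graph with $f(t)$ inserted, and let $C$ be its coefficient in Table II.

At fixed $t$, a momentum $p$ flowing from vertex $i$ to vertex $j$ produces a factor $\exp(-p^2R_{ij})$. Here $R_{ij}$ is the effective resistance of the network with resistances $t_\ell$ [12]. We write $r_{ij}=\langle R_{ij}\rangle$.

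Following the use of local couplings in Ref. [13], we attach an independent source $J_i$ to each vertex and couple the scalars conformally to a metric. Assign $M$ the Weyl weight 1 and $J_i$ the weight

$$w_i=1+\epsilon\ \text{(cubic)},\qquad w_i=2\epsilon\ \text{(quartic)},\qquad w_i=2\ \text{(mass insertion)}.$$

Every bare graph is then Weyl invariant in $d$ dimensions. It depends only on the metric $M^2g_{\mu\nu}$ and on the ratios $J_i/M^{w_i}$, and it is linear in each ratio.

Up to total derivatives, its two-derivative part therefore consists of one curvature term and of terms with gradients on two different sources. In flat space, with $\omega=\ln M$ and $\rho_i=\ln(J_i/M^{w_i})$, it is

$$\frac C2\Big\{z\Big[(d-2)(\partial\omega)^2+2\,\partial\omega\cdot\sum_i\partial\rho_i\Big]-2\sum_{i<j}r_{ij}\,\partial\rho_i\cdot\partial\rho_j\Big\}.\tag{12}$$

The bracket is the curvature term after an integration by parts. The last coefficient follows by varying two sources at fixed $M$.

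Eq. (12) shows that $z$ can be read off from the $\partial\omega\cdot\partial\rho_u$ term for any vertex $u$. Only one mass insertion is needed.

Varying $\omega$ at fixed $\rho$ inserts $w_j$ at each vertex and $-2t_\ell$ uniformly along each massive line. Consider a line with ends $\ell',\ell''$, and put $R_\ell=R_{\ell'\ell''}$. The resistance from $u$ to the point at fraction $y$ of this line is

$$(1-y)R_{u\ell'}+yR_{u\ell''}+y(1-y)(t_\ell-R_\ell).$$

We average over $y$. We also use $\langle t_\ell^2\rangle=\epsilon\langle t_\ell\rangle+(2-\epsilon)\langle R_\ell\rangle$, which follows by applying the momentum Laplacian to the propagator. The result is

$$z=-\sum_jw_jr_{uj}+\sum_\ell\Big\langle t_\ell\Big(R_{u\ell'}+R_{u\ell''}-\frac{R_\ell}{3}\Big)+\frac{2-\epsilon}{3}R_\ell+\frac\epsilon3t_\ell\Big\rangle ,\tag{13}$$

where $\ell$ runs over the massive lines.

For a radial variation, $\partial\omega=x\,\partial\ln\phi$ and $\partial\rho_i=q_i\,\partial\ln\phi$. Here $q_i=\sigma_i-w_ix$, and $\sigma_i$ is the power of $\phi$ at vertex $i$. An angular variation affects only the factors $(ij)$. Each graph thus contributes

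$$\phi^2Z=C\Big\{z\Big[(d-2)x^2+2x\sum_iq_i\Big]-2\sum_{i<j}q_iq_jr_{ij}\Big\},\qquad \phi^2A=-2C\sum_{(ij)}r_{ij}.\tag{14}$$

The last sum runs over the factors $(ij)$ shown in Table II.

## VI. Evaluation of the integrals

### A. Basic moments

Let $s$ be the squared loop momentum, $\int=\int_0^\infty ds\,s^{1-\epsilon}/[\Gamma(2-\epsilon)\Gamma(1+\epsilon)]$, and $g=1/(1+s)$. The tadpole is $I=\int g=-1/[\epsilon(1-\epsilon)]$.

The bubbles with one and with two massive lines are

$$b=\frac1\epsilon\int_0^1dy\,[y+y(1-y)s]^{-\epsilon},\qquad B=\frac1\epsilon\int_0^1dy\,[1+y(1-y)s]^{-\epsilon}.$$

They satisfy

$$s(1+s)b'=\tfrac1\epsilon-(1-\epsilon+\epsilon s)b,\qquad s(4+s)B'=\tfrac2\epsilon-(2+\epsilon s)B.\tag{15}$$

A dot denotes $-\partial/\partial M^2$, which inserts $\sum t_\ell$ in a block. Thus $\dot b=\epsilon b+sb'$ and $\dot B=\epsilon B+sB'$. Inserting $\sum t_\ell$ in a whole graph is fixed by dimensional analysis.

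Define

$$e_j=\int g^jb,\quad E_j=\int g^jb^2,\quad k_j=\int s^{-j}B,\quad K_j=\int s^{-j}B^2,\quad D_j=\int s^{-j}B'^2 .$$

The standard two-loop vacuum formula gives

$$e_j=\frac{\Gamma(j-1+\epsilon)}{\Gamma(j)\Gamma(1+\epsilon)\,\epsilon(1-\epsilon)(j-2+2\epsilon)},\qquad k_1=e_1,\qquad \frac{k_{j+1}}{k_j}=-\frac{j-2+2\epsilon}{2(2j-1+2\epsilon)}.$$

Integrating the massless bubble first, the same formula gives

$$E_0=\frac{2(1-4\epsilon)\,[1+8\zeta\epsilon^3+O(\epsilon^4)]}{3\epsilon^3(1-\epsilon)(1-2\epsilon)(1-3\epsilon)(2-3\epsilon)}.$$

Multiply Eq. (15) by $b$, $B$ or $B'$, multiply the derivative of its second equation by $B'$, and integrate by parts. This gives

$$\begin{aligned}
&(j-3+3\epsilon)E_{j-1}+(3-j-4\epsilon)E_j=2e_j/\epsilon,\\
&(3-j-3\epsilon)K_{j-1}+4(1-j-\epsilon)K_j=-4k_j/\epsilon,\\
&D_{j-1}+4D_j=(j+\epsilon)(2k_{j+2}/\epsilon-K_{j+2})+\tfrac\epsilon2(1-j-\epsilon)K_{j+1},\\
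&(1+j+3\epsilon)D_{j-1}+4(1+j+\epsilon)D_j=\epsilon(1-j-\epsilon)K_{j+1}.
\end{aligned}\tag{16}$$

One further integral is needed. At $\epsilon=0$ put $s=4\sinh^2\theta$ and $\psi=\theta/(\sinh\theta\cosh\theta)$, so that $sB'=\psi-1$. Using $\int_0^\infty\theta^2d\theta/(\sinh\theta\cosh\theta)=7\zeta/8$, we find

$$\int_0^{s_0}ds\,sB'^2\to\ln s_0-1-\tfrac74\zeta\qquad(s_0\to\infty).$$

In $d$ dimensions, $B'\simeq-(1+2\epsilon)s^{-1-\epsilon}$ at large $s$. This tail replaces $\ln s_0$ by $1/(3\epsilon)+5/3$, which determines $D_0$.

We write $[\ldots,\alpha_2,\alpha_1,\alpha_0]$ for $\cdots+\alpha_2/\epsilon^2+\alpha_1/\epsilon+\alpha_0$. Then Eq. (16) yields

$$\begin{aligned}
&D_0=[\tfrac13,\tfrac23-\tfrac74\zeta],\qquad D_{-1}=[-\tfrac23,-\tfrac83,-\tfrac{26}3+7\zeta],\qquad D_1=\tfrac7{16}\zeta-\tfrac38,\\
&K_0=[2,\tfrac{23}3,\tfrac{35}2,\tfrac{275}{12}],\qquad K_1=[-\tfrac23,-4,-\tfrac{50}3,-60+\tfrac{56}3\zeta],\\
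&K_2=[-\tfrac23,\tfrac23,-\tfrac{10}3,\tfrac{10+14\zeta}3],\qquad K_3=[\tfrac13,-\tfrac59,\tfrac{101}{54}],\\
&E_1=[-\tfrac23,-\tfrac{11}3,-14,\tfrac{8\zeta-139}3],\qquad E_2=[\tfrac13,\tfrac23,\tfrac23,\tfrac{8\zeta-2}3],\\
&E_3=[\tfrac12,0,2\zeta],\qquad E_4=[\tfrac16,\tfrac13,2\zeta-\tfrac{11}6],\qquad E_5=[\tfrac1{12},\tfrac{17}{72},2\zeta-\tfrac{433}{216}].
\end{aligned}$$

The value of $K_0$ agrees with the known four-line vacuum integral [14].

### B. Ring graphs

Apart from tadpole factors, every graph except graph 8 is a ring of blocks $1/s$, $g$, $b$, $B$. If vertices $i,j$ cut the ring into arcs $F$ and $H$, then

$$r_{ij}=(F|H)\equiv\frac{1}{2-\epsilon}\int sF'H'=-\frac1{2-\epsilon}\int H\,[sF''+(2-\epsilon)F'].$$

Define $W_j=\int g^jb\dot b=\frac12[(j-2+3\epsilon)E_j-jE_{j+1}]$. Direct differentiation and Eq. (15) give

$$\begin{aligned}
(2-\epsilon)(g|H)&=\textstyle\int H(2g^3-\epsilon g^2),\\
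(2-\epsilon)(g^2|H)&=\textstyle\int H[6g^4-2(1+\epsilon)g^3],\\
(2-\epsilon)(b|bg^j)&=\epsilon[(j+\epsilon)E_{j+1}-(j+1)E_{j+2}],\\
(2-\epsilon)(\dot b|bg^j)&=(1+2\epsilon)e_{j+2}-2\epsilon(1+\epsilon)W_{j+1}+2\epsilon(1+2\epsilon)W_{j+2}.
\end{aligned}$$

We now apply Eq. (13), with $u=3$ for three-vertex graphs and $u=1$ otherwise. Below, $\tilde r=(2-\epsilon)r$.

**Graph 0a.** $\tilde r_{12}=-\epsilon k_2$ and $z=z_0\equiv\frac13(5+5\epsilon-4\epsilon^2)r_{12}$.

**Graph 0b.** $z=\frac23I$.

**Graph 1.** $\tilde r_{12}=D_{-1}$ and $z=(2-\frac43\epsilon)r_{12}-\frac\epsilon3(2-3\epsilon)K_0$.

**Graph 2.** $r_{12}=I^2/6$ and $z=-\frac13(2-3\epsilon)I^2$.

**Graph 3.** $r_{12}=(b|b)$ and $z=\frac23(1-\epsilon)r_{12}-\frac\epsilon3(2-3\epsilon)E_0$.

**Graph 4.** $\tilde r_{12}=-\epsilon K_2$, $\tilde r_{13}=D_0-\frac\epsilon2K_2$, and

$$z=\tfrac23(1-5\epsilon)r_{13}+\tfrac43\,\frac{(1+\frac32\epsilon)D_0-\epsilon^2K_2}{2-\epsilon}-\tfrac\epsilon3(1-3\epsilon)K_1 .$$

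**Graph 5.** Removing the tadpole leaves half the mass derivative of graph 0a. Hence $\tilde r_{12}=-\epsilon^2Ik_2$, $r_{13}=I\,(g|gb)$ and $z=\epsilon Iz_0+\frac13e_2$.

**Graph 6.** $r_{12}=(g|b^2)$, $r_{13}=(b|bg)$, and

$$z=-\tfrac23(1+4\epsilon)r_{13}+\tfrac13\tilde r_{12}+\tfrac43(\dot b|bg)+2(b|bg^2)-\tfrac13(g^2|b^2)-\tfrac\epsilon3(1-3\epsilon)E_1 .$$

**Graph 7.** $r_{12}=(b|bg^2)$, $r_{14}=(g|b^2g)$, $\tilde r_{13}=\tilde r_{12}+E_3-E_4$, and

$$z=\tfrac{1-5\epsilon}3(r_{12}+r_{14})-\tfrac{1-\epsilon}2r_{13}+\tfrac13(\dot b|bg^2)+\tfrac13(g^2|b^2g)+(g|b\dot bg)+(b|bg^3)+\epsilon^2E_2 .$$

**Graph 9.** $\tilde r_{12}=-\epsilon K_3$, $\tilde r_{13}=D_1-\epsilon K_3$, $\tilde r_{14}=D_1-(1+\epsilon)K_3$, and

$$z=-\tfrac{1-\epsilon}2(r_{12}+r_{13})+\tfrac{5-7\epsilon}3r_{14}+\frac{\frac12(5+3\epsilon)D_1-(1+\epsilon)(1+2\epsilon)K_3}{3(2-\epsilon)}+\epsilon^2K_2 .$$

**Graph 10.** $\tilde r_{12}=-2(1+\epsilon)k_3$, $\tilde r_{13}=-\epsilon k_3$, and $z=2\epsilon r_{13}+(1-\frac43\epsilon)r_{12}+\frac23\epsilon^2k_2$.

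**Graph 11.** The gradient part of the tadpole has $C=N^2\lambda^3\phi^2$, $z=k_2/3$ and $r_{ij}=0$. Vertex 3 is quartic.

### C. The tetrahedron

Denote the Schwinger parameters of the massive lines $12,23,34,41$ of graph 8 by $t_1,\ldots,t_4$. All moments that we need are finite at $\epsilon=0$.

Applying the Laplacian to a massless line removes that line and leaves a two-loop integral equal to 1. Hence $r_{13}=\frac12$ and $\langle t_2R_{13}\rangle=\frac18$.

Applying it to a massive line gives

$$2r_{12}=\langle t_1^2\rangle,\qquad 2\langle t_2R_{12}\rangle=\langle t_1^2t_2\rangle,\qquad 2\langle t_1R_{12}\rangle=\langle t_1^3\rangle-\langle t_1^2\rangle .$$

Eq. (13) becomes

$$z=-\tfrac14+\tfrac13\langle t_1^3\rangle+\langle t_1^2t_2\rangle .$$

The overall divergence of the tetrahedron is $2\zeta/\epsilon$ [14]. By scaling, $\langle t_1\rangle=\frac32\zeta$. Scaling also gives $\langle f\sum t_\ell\rangle=m\langle f\rangle$ for a monomial $f$ of degree $m\ge1$.

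Let $B_{ij}$ be the massive bubble with propagator powers $i,j$. At $\epsilon=0$,

$$\dot b=\frac{\ln(1+s)}s,\quad \ddot b=g,\quad B_{21}=\frac\psi2,\quad \dot B_{21}=\frac{(s\psi)'}2,\quad B_{22}=\dot B_{21}+\psi'-\frac{1-\psi}s .$$

We apply the triangle rule [14] to a pair of adjacent massive lines with powers $(2,1)$. This gives three relations:

$$\begin{aligned}
\langle t_1t_2\rangle-\langle t_1^2\rangle&=\int_0^\infty ds\,(sg^2\dot b^2-\dot B_{21}B_{21})=\tfrac98\zeta-2,\\
\langle t_1t_3\rangle-\langle t_1t_2\rangle&=\int_0^\infty ds\,(sg^2\dot b-\dot B_{21}B_{21})=1-\tfrac78\zeta,\\
\langle t_1^2t_3\rangle&=\int_0^\infty ds\,\dot B_{21}B_{22}=\tfrac7{16}-\tfrac7{32}\zeta .
\end{aligned}$$

The integrals follow from $\int ds\,\psi^2=7\zeta$, $\int ds\,\psi(1-\psi)/s=\frac74\zeta-1$, and

$$\int ds\,s\psi'^2=\tfrac7{16}\zeta-\tfrac38,\qquad \int ds\,s^2\psi'^2=\tfrac74\zeta+\tfrac12 .$$

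The last two are obtained by parts from $s(s+4)\psi'=2-(2+s)\psi$.

Together with scaling and the symmetry of the square, the three relations give

$$\langle t_1^2\rangle=\tfrac{5-\zeta}4,\qquad \langle t_1^2t_2\rangle=\tfrac{21}{32}\zeta-\tfrac9{16},\qquad \langle t_1^3\rangle=\tfrac{51}{16}-\tfrac{51}{32}\zeta .$$

Table III collects the results.

| Graph | $z$ | Resistances |
|---|---|---|
| 1 | $[-2,-\frac{17}3,-\frac{73}6+7\zeta]$ | $r_{12}=[-\frac13,*,*]$ |
| 2 | $[-\frac23,-\frac13,0]$ | $r_{12}=[\frac16,*,*]$ |
| 3 | $[-\frac13,-\frac56,-\frac{17}{12}]$ | $r_{12}=[-\frac16,*,*]$ |
| 4 | $[\frac13,\frac56,\frac{11-7\zeta}4]$ | $r_{12}=[\frac13,-\frac16,\frac{19}{12}]$, $r_{13}=[\frac16,\frac1{12},*]$ |
| 5 | $[\frac16,-\frac14,-\frac{11}{24}]$ | $r_{12}=[-\frac14,-\frac18]$, $r_{13}=[-\frac16,-\frac14,*]$ |
| 6 | $[\frac13,\frac12,\frac{17}{12}]$ | $r_{12}=[\frac13,-\frac16,2\zeta-\frac5{12}]$, $r_{13}=[\frac16,\frac1{12},*]$ |
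| 7 | $[\frac12,\frac5{12}]$ | $\Sigma=[\frac23,\frac76,4\zeta-\frac94]$, $r_{12}=[\frac14,-\frac18]$ |
| 8 | $\frac14+\frac\zeta8$ | $\Sigma=\frac{7-\zeta}2$, $r_{13}=\frac12$ |
| 9 | $[-\frac13,-\frac16,\frac7{16}\zeta-\frac{101}{72}]$ | $\Sigma=[-\frac13,-\frac{11}{18},\frac78\zeta-\frac{34}{27}]$, $r_{12}=[-\frac16,\frac7{36}]$ |

*Table III. Input for Eq. (14), with $\Sigma=\sum_{i<j}r_{ij}$. Entries marked $*$ are not needed.*

## VII. Renormalization and the soft loop

### A. Counterterms

The known counterterm potential of a general scalar theory [15] is

$$\frac{V_{ij}V_{ij}}{4\epsilon}+\frac{X_1+X_2}{8\epsilon^2}-\frac{X_1}{8\epsilon},\qquad X_1=V_{ij}V_{ikl}V_{jkl},\quad X_2=V_{ij}V_{ijkl}V_{kl}.$$

Indices denote field derivatives of (1), and a factor $1/16\pi^2$ per loop is understood. The field $S$ has $Z_S=1-(na^2+16c^2/P)/(2\epsilon)$.

Write the bare values of $\lambda\phi^2$ and $M^2$ as $\lambda\phi^2(1+\Lambda)$ and $M^2(1+\Theta)$. Using Eq. (11), their one- and two-loop terms, and the counterterm of $c$, are

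$$\Lambda_1=\frac{4(a+c)}\epsilon,\qquad \Theta_1=\frac{4(ax+c)}\epsilon,\qquad \delta c=\frac1\epsilon\Big[\frac{nP}4a^2+\frac{4(N+8)}Pc^2\Big],$$

$$\Lambda_2=\Omega_1+\Omega_2,\qquad \Theta_2=x\Omega_1+\Omega_2+\frac{nNa^2}{\epsilon(1-\epsilon)},$$

$$\Omega_1=\frac{(N+16)a^2+24ac}{\epsilon^2}-\frac{(N+8)a^2+24ac}\epsilon,$$

$$\Omega_2=\frac{n(N+1)a^2+16(1+3/P)c^2}{\epsilon^2}-\frac{na^2/2+40c^2/P}\epsilon .$$

Graphs 0a and 0b contribute $Na^2p(x)$ and $Nacx\,\bar p$ to $Z$. Graph 0a also contributes $Na^2p(0)$ to $A$. Through $O(\epsilon)$,

$$p=\Big(\frac1{2\epsilon}-\frac14+\frac{11\epsilon}8\Big)-\Big(\frac8{3\epsilon}+\frac43+\frac{14\epsilon}3\Big)x+\Big(\frac4{3\epsilon}+\frac{11}3+\frac{23\epsilon}6\Big)x^2,$$

$$\bar p=-\frac4{3\epsilon}+\frac83+\frac{8\epsilon}3 .$$

The bare one-loop term is $\frac N3ax(1+\Lambda)^2(1+\Theta)^{-1-\epsilon}$. We add its first-order part and the field counterterm $-Na^2/(2\epsilon)$ to graphs 0a and 0b. This gives

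$$Z^{(2)}=Na^2\big(-\tfrac14-\tfrac43x+\tfrac73x^2\big)+\tfrac43Nacx .$$

At three loops, the counterterm contribution "ct" is the second-order part of the bare one-loop term plus

$$Na^2\big[(2\Lambda_1-2\epsilon\Theta_1)p+(\Lambda_1-\Theta_1)xp'\big]+Nax\,\bar p\,\big[\delta c+2c\Lambda_1-(1+2\epsilon)c\,\Theta_1\big].$$

Table IV adds this to the graphs, evaluated with Eq. (14).

| Factor | Graphs | ct | Sum |
|---|---|---|---|
| $Na^3$ | 6: $[-\frac83,\frac43,\frac{10}3-16\zeta]$ | $[4,-2,11]$ | $[\frac43,-\frac23,\frac{43}3-16\zeta]$ |
| $Na^3x$ | 6: $[\frac{32}3,16,16+32\zeta]$; 7: $[\frac{16}3,\frac{28}3,32\zeta-18]$; 8: $14-2\zeta$ | $[-16,-\frac{76}3,-54]$ | $62\zeta-42$ |
| $Na^3x^2$ | 6: $[-\frac{16}3,-\frac{80}3,-36-16\zeta]$; 7: $[-\frac{32}3,-\frac{136}3,4-64\zeta]$; 8: $2\zeta-32$ | $[16,72,\frac{280}3]$ | $\frac{88}3-78\zeta$ |
| $Na^3x^3$ | 7: $[\frac{16}3,32,36+32\zeta]$; 8: $17-\frac\zeta2$ | $[-\frac{16}3,-32,-\frac{172}3]$ | $\frac{63}2\zeta-\frac{13}3$ |
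| $nNa^3x$ | 3: $[\frac13,-\frac56,-\frac{41}{12}]$ | $[-\frac13,\frac56,\frac32]$ | $-\frac{23}{12}$ |
| $Na^2c$ | 4: $[-\frac83,\frac43,-\frac{38}3]$; 5: $[4,2]$ | $[4,-6,13]$ | $[\frac43,-\frac23,\frac73]$ |
| $Na^2cx$ | 4: $[\frac{32}3,\frac{64}3,\frac{208}3-28\zeta]$; 5: $[\frac{16}3,-\frac{80}3,-\frac{128}3]$ | $[-16,\frac{16}3,-\frac{16}3]$ | $\frac{64}3-28\zeta$ |
| $Na^2cx^2$ | 4: $[-\frac{16}3,-\frac{88}3,14\zeta-76]$; 5: $[-\frac83,\frac{16}3,64]$ | $[8,24,-\frac{52}3]$ | $14\zeta-\frac{88}3$ |
| $Nac^2x/P$ | 1: $[16,-\frac{104}3,-140-56\zeta]$ | $[-16,\frac{104}3,\frac{232}3]$ | $-\frac{188}3-56\zeta$ |
| $Nac^2x$ | 2: $[\frac{16}3,-24,-8]$ | $[-\frac{16}3,24,\frac83]$ | $-\frac{16}3$ |
| $N^2a^3x$ | 9: $[-\frac23,-\frac{11}9,\frac74\zeta-\frac{68}{27}]$; 10: $[\frac23,\frac{11}9,\frac1{54}]$; 11: $[-\frac23,\frac23,-2]$ | $[\frac23,-\frac23,0]$ | $\frac74\zeta-\frac92$ |
| $N^2a^3x^2$ | 9: $[4,\frac{46}9,\frac{505}{27}-7\zeta]$; 10: $[-4,-\frac{46}9,-\frac{145}{27}]$; 11: $[\frac13,\frac43,-\frac23]$ | $[-\frac13,0,\frac13]$ | $[\frac43,13-7\zeta]$ |
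| $N^2a^3x^3$ | 9: $[-\frac83,-\frac{62}9,\frac{35}8\zeta-\frac{1697}{108}]$; 10: $[\frac83,\frac{50}9,\frac{161}{27}]$ | $0$ | $[-\frac43,\frac{35}8\zeta-\frac{39}4]$ |

*Table IV. Three-loop contributions to $Z$. The counterterms proportional to $nN^2$ cancel among themselves.*

The $x$-independent poles are removed by the field counterterm. They reproduce the known anomalous dimension $\gamma_\phi=Na^2-2Na^2(a+c)$ [15]. The poles in the last two rows are infrared poles, treated in Sec. VII B.

For $A$ we need the dependence on $L=\ln(M^2/Q^2)$, so we restore a factor $\exp(-\epsilon L)$ per loop. The contributions are as follows:

- Graphs 4–6 give their $x^0$ entries of Table IV.
- Graphs 7 and 8 give $Na^3x(4/\epsilon+2)$.
- Graphs 9 and 10 give $\mp N^2a^3x\,[2/(3\epsilon)-7/9]$, with three and two loop factors respectively.
- The counterterms give $Na^2p(0)(2\Lambda_1-2\epsilon\Theta_1)$, with two loop factors.

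After field renormalization,

$$\begin{aligned}A={}&1-Na^2(\tfrac14+L)+Na^2c\,(\tfrac73-4L-4L^2)\\&+Na^3\big[\tfrac{43}3-16\zeta-4L^2+4x(1-L)\big]+\tfrac23N^2a^3xL .\end{aligned}\tag{17}$$

Since $\phi\,\partial_\phi L=2x$ and $\phi\,\partial_\phi x=2x(1-x)$, Eqs. (3) and (17) give Eq. (7).

### B. Soft loop

In the canonical field $h$ and in unitary gauge, the field-dependent masses obey

$$\partial_hm_V^2=\frac{2m_V^2\kappa_V}v,\qquad \partial_h^2m_V^2=\frac{2m_V^2(\kappa_V^2+\kappa_2)}{v^2},\qquad \partial_h^2m_f=\frac{m_f\kappa_2}{v^2}.$$

Here $\kappa_2=-\frac12\phi\,\partial_\phi Z^{(1)}$ to the order needed.

Three graphs contain $\lambda_{hhh}$:

- The Higgs self-energy gives the residue factor $r_h$.
- The $hh$ bubble on a contact vertex gives $-\lambda_{hhh}(1/\epsilon+B_0)/(32\pi^2)$ times $\partial_h^2m_V^2$ or $\partial_h^2m_f$.
- The $hhV$ triangle gives, in Euclidean space,

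$$\lambda_{hhh}(\partial_hm_V^2)^2\int\frac{d^dk}{(2\pi)^d}\frac{\delta^{\mu\nu}+k^\mu k^\nu/m_V^2}{(k^2+m_V^2)[(k+p_1)^2+m_h^2][(k-p_2)^2+m_h^2]}.$$

Introducing Feynman parameters yields Eqs. (4) and (5). The poles proportional to $\kappa_V^2$ cancel between the bubble and the triangle.

The remaining relative pole is $-\lambda_{hhh}\kappa_2/(32\pi^2v\epsilon)$ in both vertices. At $Q=M$, the one-loop values in $d$ dimensions are

$$\lambda_{hhh}=\frac{4Nax^2M^2}v,\qquad \kappa_2=-\frac N3ax\,[1-(1+\epsilon)x].$$

This pole is therefore equivalent to adding

$$-\frac4{3\epsilon}N^2a^3x^2\,[1-(1+\epsilon)x]$$

to $Z$. It cancels the poles in the last two rows of Table IV and changes $-\frac{39}4$ into $-\frac{101}{12}$.

We now form $Z/A$. The product of the one-loop $Z$ with the two-loop $A$ adds $N^2a^3x/12$. Substituting $\phi^2=v^2(1+Na^2/4)$ in Eq. (10) adds $N^2a^3x(1-x)/12$. Setting $n=4$ gives Eqs. (6) and (8).

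Finally, the two-loop hard potential follows from the general formula of Ref. [16]:

$$V=V_{\rm tree}+\frac{N}{16\pi^2}\Big[\frac{M^4}4\Big(L-\frac32\Big)+a\lambda\phi^2M^2(L^2-4L+5)+cM^4(L-1)^2\Big].$$

With $V'=0$ and $V''=Zm_h^2$,

$$\lambda_{hhh}=Z^{-3/2}V'''-\tfrac32Z^{-3/2}Z'm_h^2 .$$

This gives Eq. (9), whose two-loop potential term is known [5], and completes the derivation.

### C. Checks

The pole cancellations above test every divergent graph against independently known counterterms. They do not test the finite parts, for which we made two further checks:

- For graphs 4, 6 and 10, Eq. (13) gives the same $z$ from inequivalent vertices $u$.
- For graphs 7, 8 and 9, we evaluated the $(\partial\omega)^2$ term directly with two mass insertions. It agrees with Eq. (12).

In addition, the two-loop term $a^2[1/(2\epsilon)-1/4]$ of $A$ for $N=1$ agrees with Eq. (3.9) of Ref. [8], taken at large singlet mass and linear order in $m_V^2$.

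The calculation is analytic throughout and has not been compared with an automated one.

## VIII. Application to physical quantities

The form factors (4) and (5) enter the decay rates of $h\to f\bar f$ and $h\to VV^*$ as described in Ref. [1]. For $\mu^2=\lambda_S=0$, Eqs. (6) and (7) become

$$N=1:\quad \kappa_f=1-\tfrac16a-\tfrac{11}{24}a^2+5.70\,a^3,\qquad \kappa_V=1-\tfrac16a-\tfrac{35}{24}a^2+2.53\,a^3,$$

$$N=4:\quad \kappa_f=1-\tfrac23a-\tfrac43a^2+30.4\,a^3,\qquad \kappa_V=1-\tfrac23a-\tfrac{16}3a^2+27.7\,a^3 .$$

As an illustration, take $N=4$ and $M=500$ GeV, so that $a=0.0261$. Experimental constraints are not imposed. The relative corrections to $\hat\Gamma^S_{hf\bar f}$ from Eq. (4) are $-1.74\%$, $-0.43\%$ and $-0.26\%$ at one, two and three loops.

The square of the one-loop $hhh$ coupling alone gives $-0.38\%$ at three loops. The other three-loop terms remove about a third of it: $+0.054\%$ comes from Eq. (6), and $+0.066\%$ from the remaining soft terms. At this mass, the neglected two-loop terms of relative order $m_t^2/M^2$ may be comparable to each of these two contributions.

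## IX. Summary

We have obtained the complete three-loop $hVV$ and $hf\bar f$ vertices at leading power in the mass of $N$ degenerate additional scalars. This goes two orders beyond H-COUP, and one order beyond the calculations known to us. The hard contribution is a polynomial in $x$ whose coefficients contain only rational numbers and $\zeta(3)$.

The following extensions are left for future work:

1. corrections suppressed by $m^2/M^2$ at two and three loops;
2. non-degenerate masses, scalar mixing, and general $\tan\beta$;
3. conversion of $M$ to the pole mass, which requires the two-loop self-energy of $S$.

## References

[1] S. Kanemura, M. Kikuchi, K. Sakurai and K. Yagyu, Comput. Phys. Commun. 233, 134 (2018), arXiv:1710.04603.

[2] S. Kanemura et al., arXiv:1910.12769; M. Aiko et al., arXiv:2311.15892.

[3] S. Kanemura, Y. Okada, E. Senaha and C.-P. Yuan, hep-ph/0408364.

[4] N. Craig, C. Englert and M. McCullough, arXiv:1305.5251.

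[5] J. Braathen and S. Kanemura, arXiv:1903.05417 and arXiv:1911.11507.

[6] H. Bahl, J. Braathen, M. Gabelmann and S. Paßehr, arXiv:2503.15645.

[7] H. Bahl, J. Braathen, M. Gabelmann, S. Heinemeyer, K. Radchenko Serdula, A. Verduras Schaeidt and G. Weiglein, arXiv:2603.26633.

[8] U. Haisch, S. Martellini and B. A. Stefanek, arXiv:2611.15807.

[9] J. Braathen, W. Naskar and G. Weiglein, arXiv:2608.25705.

[10] M. McCullough, arXiv:1312.3322; M. Gorbahn and U. Haisch, arXiv:1607.03773; G. Degrassi, P. P. Giardino, F. Maltoni and D. Pagani, arXiv:1607.04251.

[11] M. Beneke and V. A. Smirnov, hep-ph/9711391; J. Fuentes-Martín, A. Palavrić and A. E. Thomsen, arXiv:2311.13630.

[12] J. D. Bjorken and S. D. Drell, *Relativistic Quantum Fields* (McGraw-Hill, 1965); H. K. Janssen, O. Stenull and K. Oerding, cond-mat/9901223.

[13] H. Osborn, Nucl. Phys. B 363, 486 (1991); Z. Komargodski and A. Schwimmer, arXiv:1107.3987.

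[14] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B 192, 159 (1981); D. J. Broadhurst, Z. Phys. C 54, 599 (1992); Y. Schröder and A. Vuorinen, hep-ph/0503209.

[15] I. Jack and H. Osborn, Nucl. Phys. B 343, 647 (1990); T. Steudtner, arXiv:2007.06591.

[16] S. P. Martin, hep-ph/0111209.
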